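\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\A{\mathcal{A}}
\def\PP{\mathcal{P}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\s{\sigma}
\def\al{\alpha}
\def\de{\delta}
\def\De{\Delta}
\def\ph{\varphi}
\def\cs{\circlearrowleft}
\def\fa{\mathfrak{a}}
\def\mfD{\mathfrak{D}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\im}{im}

\title{Hom-Lie structures and central extensions\\ of algebras of $\s$-derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the bracket of Hartwig, Larsson and Silvestrov on
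$\s$-derivations of a commutative algebra always satisfies three-term
hom-Jacobi identities, with no commutation relation between $\s$ and the
derivation. For an injective $\s\neq\id$ on an integral domain we find all
such identities. We then determine the central extensions for every
endomorphism without periodic points of period at most three, and for every
non-identity endomorphism of $\C[t,t^{-1}]$. In the latter family the
deformed Virasoro algebra is unique exactly when $\s(t)=qt$ and $q$ is either
not a root of unity or a primitive cube root of unity.
\end{abstract}

\tableofcontents

\section{Introduction}

Difference operators obey the Leibniz rule only up to a twist. The shift
difference, the Jackson derivative and their non-linear relatives all satisfy
$\De(ab)=\De(a)b+\s(a)\De(b)$ for an endomorphism $\s$ of a commutative
algebra $\A$ of functions. When $\s=\id$, the operators $a\De$ form a Lie
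algebra, the basic example being the Witt algebra of derivations of
$\C[t,t^{-1}]$. One would like to know what becomes of its Jacobi identity,
and of its central extension, for other $\s$.

Hartwig, Larsson and Silvestrov \cite[Section 2.2]{HLS} equipped
$\A\cdot\De$ with the product induced by
\begin{equation}\label{eq:bracket}
[a,b]=\s(a)\De(b)-\s(b)\De(a).
\end{equation}
Their main theorem assumes that $\s$ preserves the annihilator of $\De$ and
that $\De\s=\de\s\De$ for some $\de\in\A$. Its conclusion is the six-term
identity
\begin{equation}\label{eq:six}
\cs_{a,b,c}\big([\s(a),[b,c]]+\de\,[a,[b,c]]\big)=0,
\end{equation}
where $\cs$ denotes the cyclic sum. For constant $\de$ the terms combine in
pairs, and this case gave rise to hom-Lie algebras.

We show that three terms always suffice and that $\de$ need not exist. For
every $(\A,\s,\De)$ and every $f\in\A$, the map
$\al(a)=\De(\s(f))a+\De(f)\s(a)$ satisfies
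$\cs_{a,b,c}[\al(a),[b,c]]=0$. If $\de$ does exist, then so does the map
$\al=\s+\de$, whether or not $\de$ is constant (Theorem~\ref{thm:three}). For
an injective $\s\ne\id$ on an integral domain we determine all linear maps
$\al$ with this property. If moreover $\s^2$ and $\s^3$ differ from the
identity, we decide when $\al-\id$ can be an endomorphism of the bracket, as
the original definition of a hom-Lie algebra required
(Theorem~\ref{thm:all}).

The three-term identity gives a cocycle condition for all these algebras, so
one may ask for their analogues of the Virasoro algebra. Take $\al=\s+\de$. If
$\s$ has no periodic points of period at most three, we compute the second
homology for an arbitrary commutative $\A$ and any generator $\De$ of its
module of $\s$-derivations (Theorem~\ref{thm:free}). When $\al$ is bijective
the answer is $\A/\De(\A)$, a twisted de Rham cohomology group. On Laurent
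polynomials we need no condition on periodic points, and we treat the whole
family $\s(t)=qt^s$ (Theorems~\ref{thm:linear} and~\ref{thm:nonlinear}). The
second cohomology is one-dimensional if $s=1$ and $q$ is either not a root of
unity or a primitive cube root of unity. For every other $\s\neq\id$ it is
infinite-dimensional (Corollary~\ref{cor:unique}).

The closest earlier result on the Jacobi identity that we know is due to
Elchinger, Lundeng\aa rd, Makhlouf and Silvestrov
\cite[Corollary 2.3]{ELMS}. Working with $(\tau,\s)$-derivations, they obtain
the twisting map $\s+\de$ (for $\tau=\id$) under the hypotheses of \cite{HLS}
together with $\s(\de)=\de$ and $\De(\de)=0$; see also
\cite[Remark 2.4]{SX}. These conditions fail for the non-linearly deformed
Witt algebras with $|s|\ge2$, which have been studied instead as quasi-hom-Lie
algebras \cite{LS,RS}. The problem of listing all twisting maps has been
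considered for various Lie algebras, for instance in \cite{MZ}. For generic
$q$, the $q$-Virasoro algebra and its uniqueness are due to Hu
\cite[Proposition 3.6]{Hu} and to \cite[Section 4]{HLS}, following related
work of Aizawa and Sato \cite{AS}. Our Theorem~\ref{thm:free} is modelled on
the undeformed results of Gelfand and Fuchs \cite{GF} and Skryabin \cite{Sk}.

We do not determine the central extensions for other twisting maps, or for an
arbitrary algebra on which $\s$ has short cycles. Section~\ref{sec:nonlinear}
shows how such cycles contribute in one variable. A natural next case is that
of general monomial endomorphisms in several variables.

\section{General results}

\subsection{A three-term identity for $\s$-derivations}

Let $\A$ be a commutative associative unital $\C$-algebra, $\s$ a unital
endomorphism, and $\De$ an element of the module $\mfD_\s(\A)$ of
$\s$-derivations. Elements of $\A$ are identified with multiplication
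operators, and $1$ also denotes the identity map. As in \cite{HLS},
commutativity gives
\begin{equation}\label{eq:leib}
\De(ab)=\De(a)\s(b)+a\De(b),\qquad
(a-\s(a))\De(b)=(b-\s(b))\De(a).
\end{equation}
Hence the product \eqref{eq:bracket} on $\A$ also equals $a\De(b)-b\De(a)$.

\begin{dfn}
For a linear map $\al:\A\to\A$ put $J(\al)(a,b,c)=\cs_{a,b,c}[\al(a),[b,c]]$.
We call $\al$ a \emph{twisting map} if $J(\al)=0$. Following \cite{MS}, the
triple $(\A,[\cdot,\cdot],\al)$ is then a \emph{hom-Lie algebra}.
\end{dfn}

For linear maps $\theta_i$ we write $\theta_1\wedge\dots\wedge\theta_k$ for
the alternating map $(a_1,\dots,a_k)\mapsto\det(\theta_i(a_j))$.

\begin{thm}\label{thm:three}
For all $u,v\in\A$,
\begin{equation}\label{eq:J}
J(u+v\s)=\s\wedge\De\wedge\big(u\,\s\De-\s(v)\,\De\s\big).
\end{equation}
Moreover:
\begin{enumerate}
\item[\emph{i)}] For every $f\in\A$, the map $\al_f=\De(\s(f))+\De(f)\s$ is a
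twisting map.
\item[\emph{ii)}] If $\De\s=\de\s\De$ with $\de\in\A$, then $\s+\de$ is a
twisting map.
\item[\emph{iii)}] The bracket descends to $\A\cdot\De=\A/\Ann(\De)$ if and
only if $\De$ preserves $\Ann(\De)$, and then every $\al_f$ descends. This
condition holds whenever $\s$ preserves $\Ann(\De)$.
\end{enumerate}
\end{thm}

\begin{remark}
By \eqref{eq:J}, $J(u)=uJ(1)$. The left side of \eqref{eq:six} is therefore
$J(\s+\de)$, so the theorem contains that of \cite{HLS}. If $\A$ is a domain
and $\De(f)\neq0$, then $\al_f\ne0$. Indeed, either $\s=1$ and
$\al_f=2\De(f)$, or $1$ and $\s$ are linearly independent over $\A$.
\end{remark}

\begin{proof}
The two expressions for the bracket and the Leibniz rule give
\[
[\cdot,\cdot]=1\wedge\De=\s\wedge\De,\qquad
\De[\cdot,\cdot]=\s\wedge\De^2,\qquad
\s[\cdot,\cdot]=\s\wedge\s\De .
\]
We also have
\begin{align*}
[ua,e]&=\s(u)\s(a)\De(e)-\big(\De(u)\s(a)+u\De(a)\big)\s(e),\\
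[v\s(a),e]&=v\s(a)\De(e)-\big(\De(v)\s(a)+\s(v)\De\s(a)\big)e .
\end{align*}
Put $e=[b,c]$ and sum cyclically. Each term containing the factor $\s(a)$
becomes a determinant with two rows proportional to $\s$, and vanishes. What
remains is $-u\,\De\wedge\s\wedge\s\De-\s(v)\,\De\s\wedge\s\wedge\De$, which
is \eqref{eq:J}. Part ii) follows.

By \eqref{eq:leib}, the element $\De(f)(a-\s(a))$ is symmetric in $f$ and $a$.
So is its image under $\De$, which is
\begin{align*}
&\De^2(f)(a-\s(a))+\s\De(f)\big(\De(a)-\De\s(a)\big)\\
&\qquad=\De(a)\big(\De(f)-\s\De(f)\big)+\s\De(f)\big(\De(a)-\De\s(a)\big)\\
&\qquad=\De(f)\De(a)-\s\De(f)\,\De\s(a).
\end{align*}
Here we applied \eqref{eq:leib} to the pair $a,\De(f)$. Thus
$\De\s(f)\,\s\De(a)=\s\De(f)\,\De\s(a)$, and \eqref{eq:J} gives i).

For $n\in\Ann(\De)$ we have $[n,b]=-b\De(n)$ and
$\al_f(n)=\De(f)(\s(n)-n)=(\s(f)-f)\De(n)$. This proves the first sentence of
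iii). The second follows from $0=\De(n\De(c))=\De(n)\De(c)+\s(n)\De^2(c)$.
\end{proof}

\subsection{Twisting maps on integral domains}

In this subsection $\A$ is a domain with fraction field $K$, the endomorphism
$\s\ne1$ is injective, and $\De\neq0$. By \eqref{eq:leib}, $\De=(1-\s)/h$ for
some $h\in K^\times$, so that $[\cdot,\cdot]=(\s\wedge1)/h$. Put
$\de=\s(h)/h\in K$.

\begin{thm}\label{thm:all}
A linear map $\al:\A\to\A$ is a twisting map if and only if
\begin{enumerate}
\item[\emph{i)}] $\al=\de\s(v)+v\s$ with $v\in K$, when $\s^2\ne1$ and
$\s^3\ne1$;
\item[\emph{ii)}] $\al=\de\s(v)+v\s+w\s^2$ with $v,w\in K$, when $\s^3=1$;
\item[\emph{iii)}] $\al+\de\s\al\in K+K\s$, when $\s^2=1$.
\end{enumerate}
In case \emph{i)}, no non-zero twisting map is an endomorphism of the bracket,
and there is a twisting map $1+\varsigma$ with $\varsigma$ such an
endomorphism if and only if $\de^{-1}\in\s(\A)$. If in addition $\A$ is a
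unique factorization domain and $\De$ generates $\mfD_\s(\A)$, the elements
$v$ occurring in \emph{i)} are exactly those of $\A$.
\end{thm}

\begin{proof}
Since $\s[\cdot,\cdot]=(\s^2\wedge\s)/(\de h)$, the equation $J(\al)=0$ reads
\begin{equation}\label{eq:wedge}
\de\,\s\al\wedge\s\wedge1=\al\wedge\s^2\wedge\s .
\end{equation}
For $K$-independent maps $\theta_1,\dots,\theta_k:\A\to K$, some matrix
$(\theta_i(a_j))$ is invertible. So \eqref{eq:wedge} is an equation in the
exterior algebra of the $K$-space of linear maps $\A\to K$. Distinct powers of
$\s$ are $K$-independent by Dedekind's lemma.

If $\s^2=1$, the equation is $(\al+\de\s\al)\wedge\s\wedge1=0$, which is iii).
Otherwise $1,\s,\s^2$ are distinct, and the exterior product of
\eqref{eq:wedge} with $1$ shows that $\al=u+v\s+w\s^2$ with $u,v,w\in K$.
Equation \eqref{eq:wedge} becomes
\[
(\de\s(v)-u)\,\s^2\wedge\s\wedge1+\de\s(w)\,\s^3\wedge\s\wedge1=0 .
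\]
As $\s^3\notin\{\s,\s^2\}$, this gives i) and ii).

Comparing the coefficients of $\s\wedge1$, $\s^2\wedge1$ and $\s^2\wedge\s$,
we find that $\varsigma=u+v\s$ preserves the bracket if and only if
\[
u=u\s(u),\qquad u\s(v)=0,\qquad v=\de v\s(v).
\]
The solutions are $0$, $1$, and $v\s$ with $\de\s(v)=1$, where
$v=\varsigma(1)$ must lie in $\A$. None is a non-zero map of the form i), and
$1+\varsigma$ has that form only for the last one.

In the factorial case $h=\gcd((1-\s)(\A))$ by \cite[Section 2.1]{HLS}, so
$\gcd(\De(\A))=1$ and $\de=1-\De(h)\in\A$. Now
$\de\s(v)+v\s=(2v-\De(vh))-vh\De$. If this map preserves $\A$, then
$2v-\De(vh)\in\A$ and $vh\in\A$, whence $v\in\A$. The converse is clear.
\end{proof}

\begin{example}
Let $\A=\C[t]$, $\s(t)=t+1$ and $\De=t(1-\s)$. Then $\de=t/(t+1)\notin\A$. By
Theorem~\ref{thm:all}, \eqref{eq:six} fails for every coefficient taken from
$\A$. The three-term identity holds with $\al=t(1+\s)$.
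\end{example}

\begin{example}
Let $\A=\C[t,t^{-1}]$, $\s(t)=qt^s$ with $|s|\ge2$, and $h=t-qt^s$. Then
$\al(t^n)=q^nt^{ns}+\de t^n$ makes this non-linearly deformed Witt algebra a
hom-Lie algebra. As $\de$ is not a unit, no choice of $\varsigma$ makes it one
in the narrower sense of \cite{HLS}.
\end{example}

\subsection{Central extensions}

For the rest of the article $h\De=1-\s$, where $h\in\A$ is not a zero-divisor.
Then $\de=1-\De(h)$ satisfies $\s(h)=\de h$ and $\De\s=\de\s\De$. We fix the
twisting map $\al=\s+\de$.

An alternating form $\omega$ defines a bracket $[a,b]+\omega(a,b)\mathbf c$ on
$\A\oplus\C\mathbf c$, with $\mathbf c$ central. For any lift of $\al$, this is
a hom-Lie algebra if and only if $\cs_{a,b,c}\,\omega(\al(a),[b,c])=0$. A change
of section adds a coboundary $\lambda([a,b])$ to $\omega$. The space $H^2$ of
cocycles modulo coboundaries is the dual of
\[
H_2=\ker\big([\cdot,\cdot]:\Lambda^2\A\to\A\big)\big/
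\operatorname{span}\{\cs_{a,b,c}\,\al(a)\wedge[b,c]\}.
\]
Tensor and exterior powers are now taken over $\C$. In $T=\A\otimes\A$ put
\[
Y=\operatorname{span}\{\cs_{a,b,c}\,a\otimes[b,c]\},\qquad
S=\operatorname{span}\{a\otimes\al(a)\}+\ker\al\otimes\A .
\]
The map $\ph(a\otimes e)=[\al(a),e]$ vanishes on both. Let
$H'=\ker\ph/(Y+S)$.

\begin{lem}\label{lem:exact}
There is an exact sequence
\[
0\to H'\to H_2\to\Lambda^2(\A/\al\A)\to[\A,\A]/[\al\A,\A]\to0 .
\]
\end{lem}

\begin{proof}
The map $a\otimes e\mapsto\al(a)\wedge e$ has cokernel $\Lambda^2(\A/\al\A)$.
Its kernel is $S$, because a symmetric tensor in $\al\A\otimes\A$ lies in
$\al\A\otimes\al\A$. Let $U$ be $\Lambda^2\A$ modulo the image of $Y$. Then
\[
0\to T/(Y+S)\to U\to\Lambda^2(\A/\al\A)\to0
\]
is exact. Map it by the bracket to $0\to[\A,\A]\to[\A,\A]\to0\to0$ and apply
the snake lemma.
\end{proof}

We write tensors as functions, so that $a\otimes e$ is $a(x)e(y)$. Formally, a
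point is a homomorphism from $\A$ to a commutative ring, the points $x,y$ are
the two inclusions $\A\to T$, and $\s y=y\circ\s$. The symbol $(x-\s y)$
denotes the ideal generated by all $a(x)-a(\s y)$, and similarly for other
pairs of points. For $F\in T$ define $\beta(F)=(b_0,b_1,b_2)\in\A^3$ by
\[
b_0=F(y,y),\qquad b_1=F(\s y,y),\qquad b_2=F(\s^2y,y)-\de(y)F(y,\s y).
\]
Expanding $h[\al(a),e]=\s(\al(a))e-\al(a)\s(e)$ gives
\begin{equation}\label{eq:phi}
h\ph=b_2+\s(\de)b_1-\s(b_0).
\end{equation}
Both $b_0$ and $b_1$ vanish on $Y$, as
$1\wedge1\wedge\De=\s\wedge\s\wedge\De=0$. Hence $\beta(Y)=0$.

The span of the tensors $a\otimes\al(a)$ consists of the functions
$G^\al=G(x,\s y)+\de(y)G(x,y)$ with $G\in T$ symmetric. With $p=G(y,y)$ and
$r=G(y,\s y)$, the function $G^\al$ has
\begin{equation}\label{eq:sym}
b_0=r+\de p,\qquad b_1=\s(p)+\de r,\qquad b_2=\s(b_0)-\s(\de)b_1 .
\end{equation}
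When $\de h$ is invertible, in $\A$ or in its fraction field, we define $\nu$
by the first formula below, and \eqref{eq:sym} gives the second:
\begin{equation}\label{eq:nu}
\nu=\frac{b_1-\de b_0}{\de^2h^3},\qquad \nu(G^\al)=-\De(p/h^2).
\end{equation}

It remains to produce elements of $Y$. For $W(z_1,z_2,z_3)\in\A^{\otimes3}$,
let $\Alt W$ be the signed sum of the values of $W$ at the six permutations of
$(x,\s y,y)$. Since $h[\cdot,\cdot]=\s\wedge1$,
\begin{equation}\label{eq:alt}
h(y)Y=\{\Alt W: W\in\A^{\otimes3}\}.
\end{equation}
The \emph{$(i,j)$-term} of $\Alt W$ is the one with $\s y$ in place $i$ and $y$
in place $j$. It vanishes if $W$ lies in the ideal $I_{ij}=(z_i-\s z_j)$. Put
\[
\fa_0=(\s x-\s y),\quad \fa_1=(x-\s y),\quad \fa_2=(x-\s^2y),\quad
\fa_3=(y-\s x).
\]

\begin{lem}\label{lem:cond}
The space $h(y)Y$ contains the ideal $\fa_0\fa_1\fa_2\fa_3\,(y-\s^2y)$.
\end{lem}

\begin{proof}
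If $W$ lies in $I_{21}I_{13}I_{12}I_{31}I_{32}$, then $\Alt W=W(x,\s y,y)$.
Evaluation at $(x,\s y,y)$ is surjective and maps these five ideals onto the
five stated factors, in the order given.
\end{proof}

\subsection{Endomorphisms without short cycles}

\begin{dfn}
We say that $\s$ has \emph{no short cycles} if, for $k=2$ and for $k=3$, the
elements $a-\s^k(a)$ generate the unit ideal.
\end{dfn}

The same then holds for $k=1$. If $\sum r_i(t_i-\s(t_i))=1$, then
\eqref{eq:leib} gives $\De=\big(\sum r_i\De(t_i)\big)(1-\s)$ for every
$\s$-derivation $\De$. So the generators of $\mfD_\s(\A)$ are the maps
$(1-\s)/h$ with $h$ a unit.

\begin{thm}\label{thm:free}
Suppose that $\s$ has no short cycles and that $h$ is a unit. Then there is an
exact sequence
\[
0\to \A/(\De(\A)+\A\ker\al)\to H_2\to\Lambda^2(\A/\al\A)\to0 .
\]
If $\al$ is bijective, then $H^2\cong(\A/\De(\A))^*$, the functional $\lambda$
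corresponding to the cocycle
\begin{equation}\label{eq:cocycle}
\omega(\al(a),e)=\lambda\Big(\frac{(\s(a)-\de a)\,e}{\de^2h^3}\Big).
\end{equation}
\end{thm}

\begin{proof}
Modulo the sum of any two of $\fa_0,\dots,\fa_3$, one of the points $y,\s y$ is
fixed by $\s$, $\s^2$ or $\s^3$. So these ideals are pairwise comaximal. Also
$(y-\s^2y)=T$. The flip $x\leftrightarrow y$ acts on $T/\fa_0$. Let $M(F)$ be
the class of $h(y)F(x,y)+h(x)F(y,x)$ in $T/\fa_0$; its restriction to the
diagonal is $2hb_0$. We first show that
\begin{equation}\label{eq:Yfree}
Y=\{F: M(F)=0,\ b_1=b_2=0\}.
\end{equation}
The inclusion $\subseteq$ follows from \eqref{eq:alt} and $\beta(Y)=0$.

Conversely, let $F$ lie in the right side and put $\hat F=h(y)F$. Modulo
$\fa_0$, this function is antisymmetric. By comaximality there is
$W\in I_{13}I_{12}I_{31}I_{32}$ with $W(x,\s y,y)\equiv\hat F/2$ modulo
$\fa_0$. Then
\[
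\Alt W=W(x,\s y,y)-W(y,\s y,x)\equiv\hat F\pmod{\fa_0},
\]
so we may assume $\hat F\in\fa_0$. Next choose
$W\in I_{21}I_{13}I_{31}I_{32}$ with $W(x,\s y,y)\equiv\hat F$ modulo $\fa_2$.
In $\Alt W=W(x,\s y,y)+W(\s y,y,x)$, the first term lies in $\fa_0$. The second
lies in $\fa_0\fa_2$, because of the factors $I_{13}$ and $I_{31}$. So we may
assume $\hat F\in\fa_0\cap\fa_2$. Now $b_1=0$ gives $\hat F\in\fa_1$, and
$b_2=0$ gives $\hat F\in\fa_3$. The intersection of the four ideals is their
product, so Lemma~\ref{lem:cond} proves \eqref{eq:Yfree}.

By the Chinese remainder theorem $\beta$ is onto $\A^3$. Hence $\ph$ is onto,
and $\nu$ maps $\ker\ph$ onto $\A$. If $\al(a)=0$, then
$\nu(a\otimes e)=-2ae/(\de h^3)$. With \eqref{eq:nu} this gives
$\nu(S)=\De(\A)+\A\ker\al$.

Suppose that $\ph(F)=\nu(F)=0$, and put $r=b_0(F)$, so that $b_1(F)=\de r$. A
symmetric $G$ with $G(y,\s y)=r$ satisfies
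\[
M(G^\al)=h(y)r(x)+h(x)r(y)+2h(\s y)G\quad\text{in }T/\fa_0 .
\]
The class of such a $G$ in $T/\fa_0$ can be any symmetric element: prescribe
$G$ modulo $\fa_0,\fa_1,\fa_3$ and symmetrize. Choose it so that
$M(G^\al)=M(F)$. Then $b_0(G^\al)=r$, so $p=0$ and $b_1(G^\al)=\de r$ by
\eqref{eq:sym}. By \eqref{eq:phi}, $b_2(G^\al)=b_2(F)$ as well. Thus
$F-G^\al\in Y$.

It follows that $\nu$ induces an isomorphism
$H'\cong\A/(\De(\A)+\A\ker\al)$, and Lemma~\ref{lem:exact} gives the sequence.
Formula \eqref{eq:cocycle} is $\lambda\circ\nu$.
\end{proof}

\section{Examples}

The unital endomorphisms of $\A=\C[t,t^{-1}]$ are given by $\s(t)=qt^s$, with
$q\in\C^\times$ and $s\in\Z$. For $\s\ne1$, the generators of $\mfD_\s(\A)$ are
the maps $(1-\s)/h$ with $h=u\,(t-\s(t))$ and $u$ a unit
\cite[Section 3.2]{HLS}. We allow any $u$. This section treats $|s|\le1$.

\subsection{Involutions and constant endomorphisms}

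Suppose that $\s$ has order two, so that $s=-1$ or $(s,q)=(1,-1)$. Let $\A^\s$
be the fixed ring and put $\theta=t-\s(t)$. The elements $e_0=1/u$ and
$e_1=\theta/u$ form a basis of $\A$ over $\A^\s$. The bracket and $\al$ are
$\A^\s$-linear, $u\s(u)$ is a unit of $\A^\s$, and
\[
[e_0,e_1]=\frac{2e_0}{u\s(u)},\qquad \al(a)=\s(u)\big(\s(a/u)-a/u\big).
\]
Put $L_i=\A^\s e_i$. Then $[L_i,L_i]=0$, $[\A,\A]=L_0$ and $\al\A=L_1$.

The space $Y$ is spanned by the tensors
$r_1e_i\otimes r_2r_3e_0-r_2e_i\otimes r_1r_3e_0$ with $r_j\in\A^\s$. It is
therefore the kernel of $\A\otimes L_0\to\A\otimes_{\A^\s}L_0$. Its image in
$\Lambda^2\A$ is the kernel of $L_1\otimes L_0\to L_1\otimes_{\A^\s}L_0$, which
is also the kernel of the bracket on $L_1\wedge L_0$. Hence
$H_2=\Lambda^2L_0\oplus\Lambda^2L_1$.

If $s=0$, then $\de=0$ and $\al=\s$ takes scalar values. Since
$\cs\,\s(a)[b,c]=0$, the image of $Y$ in $\Lambda^2\A$ is zero. Moreover
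$\A=\C\oplus h\A$, with $[h\A,h\A]=0$ and $[1,ha]=a$. So $H_2=\Lambda^2(h\A)$.

\subsection{The $q$-deformed Witt algebra for all $q$}

Let $s=1$ and $h=ct^k$. The basis $e_m=cq^{-k}t^{m+k}$ satisfies
\[
[e_m,e_n]=(q^m-q^n)e_{m+n},\qquad \al(e_m)=q^k(1+q^m)e_m,
\]
so we may take $h=1$. If $q^2\ne1$ and $q^3\neq1$, then
Theorem~\ref{thm:free} applies. The space $\A/\De(\A)$ has as a basis the $t^m$
with $q^m=1$. Both $\ker\al$ and $\A/\al\A$ have as a basis the $t^m$ with
$q^m=-1$. In particular, a non-zero $\ker\al$ generates the unit ideal.

Now let $q$ have order three. The cocycle condition splits by degree. Fix $n$
and put $g(k)=\omega(t^k,t^{n-k})$. The conditions are $g(k)=-g(n-k)$ and
\[
\cs_{k,l,m}(q^l-q^m)(1+q^k)g(k)=0\qquad\text{for }k+l+m=n .
\]
If $3\nmid n$, taking $k\equiv l$ modulo $3$ shows that $g$ has period $3$.
Skew-symmetry then leaves only multiples of the coboundary $q^k-q^{n-k}$.

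If $3\mid n$, the only non-trivial cocycle conditions are $2g(k)=g(l)+g(m)$
for $(k,l,m)\equiv(0,1,2)$. Replacing $(l,m)$ by $(l+3,m-3)$ shows that
$g(l)=-2\gamma l+\gamma_1$ and $g(m)=-2\gamma m+\gamma_2$ for some constants.
Skew-symmetry on these two classes gives $\gamma_1+\gamma_2=2\gamma n$, and
hence $g(k)=\gamma k$. Skew-symmetry on the class of $0$ gives $\gamma n=0$.
The solutions with $\gamma=0$ are the coboundaries.

These calculations prove the following theorem.

\begin{thm}\label{thm:linear}
Let $\A=\C[t,t^{-1}]$ and $\s(t)=qt$ with $q\neq1$, and normalize $h=1$.
\begin{enumerate}
\item[\emph{i)}] If $q$ has infinite order, or odd order $N\ge5$, each class in
$H^2$ contains exactly one cocycle of the form
\[
\omega(t^m,t^n)=\lambda_{m+n}\,\frac{q^m-1}{q^m+1},
\]
where $\lambda_j\in\C$ is arbitrary if $q^j=1$ and is zero otherwise.
\item[\emph{ii)}] If $q$ has even order $N\ge4$, then
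$H_2\cong\Lambda^2\big(t^{N/2}\C[t^N,t^{-N}]\big)$.
\item[\emph{iii)}] If $q$ has order three, then $H^2$ is one-dimensional. It is
spanned by the cocycle of degree zero with $\omega(t^m,t^{-m})=m$ for $3\mid m$
and $\omega(t^m,t^{-m})=-2m$ for $3\nmid m$.
\end{enumerate}
For $\s(t)=-t$ and for $\s(t)=qt^{-1}$ one has
$H_2\cong\Lambda^2(\A^\s)\oplus\Lambda^2(\A^\s)$. For $\s(t)=q$ one has
$H_2\cong\Lambda^2((t-q)\A)$.
\end{thm}

\begin{remark}
For $s=1$, all these classes have representatives with
$\omega(\s(a),\s(b))=\omega(a,b)$. So $\s$ lifts to an endomorphism fixing
$\mathbf c$, and they are central extensions in the sense of \cite{HLS} too.
\end{remark}

\subsection{Several variables}

Let $\A=\C[z_1^{\pm1},\dots,z_n^{\pm1}]$, $\s(z_i)=q_iz_i$ and $h=1$. Suppose
that the group $\Gamma$ generated by the $q_i$ has more than three elements.
Then $\s$ has no short cycles, and Theorem~\ref{thm:free} gives
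\[
H_2\cong\ker(1-\s)\ \text{ if }-1\notin\Gamma,\qquad
H_2\cong\Lambda^2\ker(1+\s)\ \text{ if }-1\in\Gamma .
\]
In particular $H^2$ is one-dimensional when the $q_i$ are multiplicatively
independent.

\section{Non-linear deformations of the Virasoro algebra}\label{sec:nonlinear}

Let $\A=\C[t,t^{-1}]$ and $\s(t)=qt^s$ with $|s|\ge2$. We view $\s$ also as the
unramified map $y\mapsto qy^s$ of $X=\C^\times$, and $T$ as the ring of regular
functions on $X^2$.

Each function $y-\s^ky$ with $k\geq1$ has simple zeros. Thus $h$ has simple
zeros at the $|s-1|$ fixed points, where $\de=s$. The function $\de$ has simple
zeros at the non-fixed preimages of the fixed points, and each fixed point has
$|s|-1$ such preimages. The number of $2$-cycles is
\[
n_2=\tfrac12\big(s^2-1-|s-1|\big).
\]
For a $2$-cycle $o$, the functional $\mu_o(e)=\sum_{y\in o}h(y)e(y)$ vanishes on
$[\A,\A]$.

The map $\al$ is injective: $\al(a)=0$ means $\s(a/h)=-a/h$, while $\s$
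multiplies the degree of a rational function by $|s|$. Hence $S$ consists of
the functions $G^\al$.

We shall use the following gluing fact several times. If finitely many smooth
closed curves in $X^2$ cross transversally, two at a time, then regular
functions on them that agree at the crossings extend to $X^2$.

\subsection{The classes of Virasoro type}

We first compute the quotient of $H'$ detected by $\beta$. Let $\PP$ be the
space of triples $(b_0,b_1,b_2)\in\A^3$ such that $h\mid b_0-b_1$ and
\begin{equation}\label{eq:psi}
b_2+\de b_0-(1+\de)b_1+(1+\de)\s(b_0)-\s(b_1)=\de h^3\psi
\end{equation}
for some $\psi\in\A$. On $a\otimes e$ we have $b_0-b_1=h\De(a)e$, and the left
side of \eqref{eq:psi} is
\[
\big(\de a-(1+\de)\s(a)+\s^2(a)\big)(e-\s(e))=\de h^3\De^2(a)\De(e).
\]
So $\beta(T)\subseteq\PP$. We define $\ph$ and $\nu$ on $\PP$ by
\eqref{eq:phi} and \eqref{eq:nu}. For a point $y$ of period two and a
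$3$-cycle $O$, put
\[
\rho_y=b_2(y)-b_0(y)+\de(y)b_1(\s y),\qquad \rho_O=\sum_{y\in O}h(y)b_2(y).
\]
These functionals are independent on the triples $(0,0,\de h^3\psi)$. Let
$\PP_0\subseteq\PP$ be their common kernel.

For $p,r\in\A$ with $m=(p+\s(p)-2r)/h^2\in\A$, let $\Sigma(p,r)$ be the triple
\eqref{eq:sym}. It has $\ph=0$ and $\nu=-\De(p/h^2)$.

\begin{lem}\label{lem:images}
We have $\beta(T)=\PP_0$ and $\im\Sigma\subseteq\PP$. A pair $(p,r)$ comes from
a symmetric $G$ if and only if $m\in\A$ and $r$ is constant on each $2$-cycle.
\end{lem}

\begin{proof}
The definition of $\beta$ gives $\beta(T)\subseteq\PP_0$. Since $\De(t)$ is a
unit, the tensors $1\otimes e_0+t\otimes e_1$ realize all pairs $(b_0,b_1)$ with
$h\mid b_0-b_1$. The functions with $b_0=b_1=0$ are those of the form
\begin{equation}\label{eq:D}
h(y)F=Df,\qquad D=(x-y)(x-\s y)(y-\s y),\quad f\in T .
\end{equation}
For these,
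\begin{equation}\label{eq:b2}
hb_2=(y-\s y)(\s y-\s^2y)(y-\s^2y)\big(f(\s^2y,y)-f(y,\s y)\big).
\end{equation}
The curves $x=\s^2y$ and $y=\s x$ cross transversally, at the points
$(\s^2y,y)$ with $\s^3y=y$. By gluing, the last factor in \eqref{eq:b2} is an
arbitrary function with sum zero on every $1$-cycle and every $3$-cycle. The
product of the other three factors is a non-zero constant on each $3$-cycle. So
$b_2$ is an arbitrary multiple of $\de h^3$ that vanishes on the $2$-cycles and
satisfies all $\rho_O=0$. This proves $\beta(T)=\PP_0$.

The conditions on $(p,r)$ are necessary, as $G=a\otimes a$ has $m=\De(a)^2$. For
sufficiency, subtract $G=(p(x)+p(y))/2$ to reach $p=0$. Then $r=(y-\s y)^2g$
with $g$ constant on $2$-cycles. Gluing on the curves $x=\s y$ and $y=\s x$
gives $G'$ with $G'(y,\s y)=G'(\s y,y)=g(y)$. Symmetrize $G'$ and multiply by
$(x-y)^2$.

Finally, any $r$ can be made constant on $2$-cycles by adding an element of
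$\s(h)^3\A$. This ideal is $\s$-stable and lies in $\de h^3\A$, so
$\Sigma(p,r)$ changes by an element of $\PP$. Hence $\im\Sigma\subseteq\PP$.
\end{proof}

\begin{lem}\label{lem:formal}
We have $\ph(\PP)=\A$ and $\ker(\ph|_\PP)/\im\Sigma\cong\de^{-1}\A/\De(\A)$.
\end{lem}

\begin{proof}
Call a triple in $\PP$ \emph{reduced} if $b_1=(2+\de)b_0$. On $\Sigma(p,r)$,
\[
(2+\de)b_0-b_1=(1+\de)^2p-h^2m .
\]
The functions $1+\de$ and $h$ are coprime, since $s\ne-1$. So every triple is
congruent to a reduced one modulo $\im\Sigma$. The reduced elements of
$\im\Sigma$ have $(p,m)=(h^2g,(1+\de)^2g)$ with $g\in\A$, and $\nu=-\De(g)$.

A reduced triple has $b_0=hw$, and is determined by the arbitrary pair
$(w,\psi)\in\A^2$. Substitution in \eqref{eq:phi}, \eqref{eq:nu} and
\eqref{eq:psi} gives
\[
\nu=\frac{2w}{\de^2h^2},\qquad \ph=\de h^2\psi+\ell(w),\qquad
\ell(w)=\kappa w-\de h\De(\de)\s(w),
\]
where $\kappa=(2+\de)(1+\de+\s(\de))-\de$. The function $\kappa$ equals
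$2(1+s)^2$ at the zeros of $h$ and $2(1+s)$ at the zeros of $\de$, so it is
prime to $\de h$.

The map $\ell$ preserves $\de h^2\A$. Conversely, if $\ell(w)\in\de h^2\A$, then
$w\in\de h\A$. It follows that $\s(w)\in h\A$, and then that $w\in\de h^2\A$. So
$\ell$ is bijective on the finite-dimensional space $\A/\de h^2\A$. Hence
$\ph(\PP)=\A$, and $\nu$ maps the reduced triples in $\ker\ph$ bijectively onto
$\de^{-1}\A$.
\end{proof}

We now pass from $\PP$ to $\PP_0$. On $\ker\ph$ we have
$b_2=\s(b_0)-\s(\de)b_1$. For a $2$-cycle $\{y,y'\}$ we have $\de(y)\de(y')=1$,
and therefore
\[
\rho_y=b_0(y')-b_0(y)+\de(y)b_1(y')-\de(y')b_1(y)=-\rho_{y'}
\qquad\text{on }\ker\ph .
\]
On $\Sigma(p,r)$ this equals $2(r(y')-r(y))$. For a $3$-cycle $O$ with
$y_{i+1}=\s y_i$ and $h_i=h(y_i)$, the same substitution gives
\[
\rho_O=-\sum_i\frac{h_ih_{i+2}}{h_{i+1}}(b_1-\de b_0)(y_i)
=-h_0h_1h_2\sum_ih_i\,\nu(y_i)\qquad\text{on }\ker\ph .
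\]
This vanishes on $\im\Sigma$, where $h\nu=(\s-1)(p/h^2)$.

By Lemma~\ref{lem:images}, we conclude that $\beta(S)=\im\Sigma\cap\PP_0$.
Furthermore, the conditions $\rho_y=0$ can be met within $\ker\ph$ by adding an
element of $\im\Sigma$. By Lemma~\ref{lem:formal}, $\beta$ thus induces a
surjection of $H'$ onto
\begin{equation}\label{eq:V}
V=\Big\{\xi\in\de^{-1}\A:\ \sum_{y\in O}h(y)\xi(y)=0
\text{ for every $3$-cycle }O\Big\}\Big/\De(\A),
\end{equation}
with kernel $E=(\ker\beta+S)/(Y+S)$.

The same formulas show that the $\rho_O$, together with one $\rho_y$ from each
$2$-cycle, are independent on $\ker\ph$. So the combinations of the $\rho$'s
that vanish on $\ker\ph$ form a space of dimension $n_2$. It follows that
$[\al\A,\A]=\ph(\PP_0)$ has codimension $n_2$ in $\A$. Since the $n_2$
independent functionals $\mu_o$ vanish on $[\A,\A]$,
\begin{equation}\label{eq:perfect}
[\al\A,\A]=[\A,\A].
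\end{equation}

\subsection{The sporadic classes}

It remains to find $E$. Call two distinct points \emph{siblings} if they have
the same image under $\s$. The pairs of siblings form a smooth curve
$Z\subset X^2$, a disjoint union of lines $x=\varepsilon y$. For $F\in T$ and a
$2$-cycle $o$, put
\[
M_Z(F)=\big(h(y)F(x,y)+h(x)F(y,x)\big)\big|_Z,\qquad
M_o(F)=(1\otimes\mu_o)(F)\in\A .
\]
If $F$ is as in \eqref{eq:D} and $o=\{y,y'\}$, then
\begin{equation}\label{eq:jumps}
M_Z=D\,\big(f(x,y)-f(y,x)\big),\qquad M_o=D(x,y)\big(f(x,y)-f(x,y')\big).
\end{equation}
By \eqref{eq:b2}, $\ker\beta$ consists of the $F$ as in \eqref{eq:D} with
\begin{equation}\label{eq:kerbeta}
f(\s^2z,z)=f(z,\s z)\quad\text{for all }z\in X .
\end{equation}

\begin{lem}\label{lem:Y}
The common kernel of $\beta$, $M_Z$ and all the $M_o$ is $Y$.
\end{lem}

\begin{proof}
All these maps vanish on $Y$, by \eqref{eq:alt}. Let $R\subseteq T$ be the image
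of the ring of symmetric Laurent polynomials in three variables under
evaluation at $(x,y,\s y)$. An antisymmetric Laurent polynomial is a symmetric
one times the Vandermonde determinant, so $h(y)Y=DR$. By Lemma~\ref{lem:cond},
$cT\subseteq R$ for the square-free function
\[
c=(x-\s^2y)(y-\s x)\,\frac{\s x-\s y}{x-y}\cdot\frac{y-\s^2y}{y-\s y}.
\]

The ring $T$ is finite over $R$. So $R$ is a two-dimensional domain and a
quotient of a regular factorial ring of dimension three. It is therefore a
hypersurface ring, hence Cohen--Macaulay. By the unmixedness theorem
\cite[\S17]{Mat}, $R$ is the intersection of its localizations
$R_{\mathfrak p}$ at primes of height one.

Let $F$ lie in the common kernel, and write it as in \eqref{eq:D}. We show that
$f\in R_{\mathfrak p}$ for each such prime. If $cT\not\subseteq\mathfrak p$, then
$T\subseteq R_{\mathfrak p}$. Otherwise $R_{\mathfrak p}/cT_{\mathfrak p}$ is the
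function field of a curve, and $T_{\mathfrak p}/cT_{\mathfrak p}$ is the product
of the function fields of the components of $c=0$ above that curve. In
characteristic zero it thus suffices that $f$ be constant on the general fibres
of $(x,y)\mapsto\{x,y,\s y\}$ along $c=0$. These fibres are the pairs
\[
\{(\s^2z,z),(z,\s z)\},\qquad \{(x,y),(y,x)\}\subset Z,\qquad
\{(x,y),(x,y')\},
\]
where in the last case $\{y,y'\}$ is a $2$-cycle. By \eqref{eq:jumps} and
\eqref{eq:kerbeta}, $f$ is constant on each of them.
\end{proof}

We next exhibit two families of functionals on $T$ that vanish on $Y+S$. For two
different $2$-cycles $o,o'$, put
\begin{equation}\label{eq:sp1}
B(a\otimes e)=\mu_{o'}(\al(a))\mu_o(e)-\mu_o(\al(a))\mu_{o'}(e).
\end{equation}
For two non-fixed siblings $x_0,y_0$ whose image $z$ is a fixed point, put
\begin{equation}\label{eq:sp2}
B(a\otimes e)=\eta(a)\big(e(x_0)-e(y_0)\big),\qquad
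\eta(a)=\frac{a(x_0)}{h(x_0)}-\frac{a(y_0)}{h(y_0)} .
\end{equation}
The vanishing is clear for \eqref{eq:sp1}. For \eqref{eq:sp2}, note that
$\al(a)$ takes the value $a(z)$ at both $x_0$ and $y_0$, and that
$[b,c](x_0)-[b,c](y_0)=b(z)\eta(c)-c(z)\eta(b)$.

\begin{lem}\label{lem:E}
The functionals \eqref{eq:sp1} and \eqref{eq:sp2}, one for each unordered pair,
form a basis of $E^*$.
\end{lem}

\begin{proof}
On $\ker\beta$ these functionals are non-zero combinations of values at disjoint
finite sets of off-diagonal points. The function
$(x-y)(x-\s y)(x-\s^2y)(y-\s x)$ vanishes at none of these points, and all its
multiples lie in $\ker\beta$. This proves independence.

Now let $B$ vanish on $Y+S$. By Lemma~\ref{lem:Y},
\[
B=\lambda\circ\beta+\zeta\circ M_Z+\sum_o\lambda_o\circ M_o ,
\]
where $\lambda$, $\zeta$ and $\lambda_o$ are functionals on $\A^3$, on the
symmetric functions on $Z$, and on $\A$, respectively. Any term vanishing on
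$\ker\beta$ may be absorbed in $\lambda$.

Put $d=(x-y)^2(x-\s y)(y-\s x)$, and take $G=dG'$ with $G'$ symmetric. Then
$p=r=0$, so $\beta(G^\al)=0$. Moreover $M_Z(G^\al)=2h(\s y)G|_Z$ and
$M_o(G^\al)=2\sum_{y\in o}h(\s y)G(\cdot,y)$. Hence
\begin{equation}\label{eq:test}
\zeta\big(h(\s y)\,dG'|_Z\big)+
\sum_o\sum_{y\in o}h(\s y)\,\lambda_o\big(d(\cdot,y)G'(\cdot,y)\big)=0 .
\end{equation}

We first locate the support of $\lambda_o$, where $o=\{y,y'\}$. The curve $Z$ and
the horizontal and vertical lines through the points of period two cross
transversally, two at a time. By gluing, $G'(\cdot,y)$ can be any function that
vanishes at the siblings of $y$ and at the other points of period two, while
$G'$ vanishes on $Z$ and on the lines through those other points. The function
$d(\cdot,y)$ has double zeros at $y$ and $y'$, simple zeros at the siblings of
$y'$, and no other zeros. Apply \eqref{eq:test}, and then exchange $y$ and $y'$.
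We find that $\lambda_o$ is a combination of
\begin{enumerate}
\item[(a)] values and first derivatives at $y$ and $y'$;
\item[(b)] values at siblings of $y$ or $y'$;
\item[(c)] values at points of other $2$-cycles.
\end{enumerate}

On $\ker\beta$, both factors of $M_o$ in \eqref{eq:jumps} vanish at $y$ and at
$y'$, by \eqref{eq:kerbeta}. So the terms (a) can be absorbed in $\lambda$. If
$x_0$ is a sibling of $y'$, then \eqref{eq:kerbeta} with $z=x_0$ gives
\[
f(x_0,y)-f(x_0,y')=f(y',x_0)-f(x_0,y').
\]
As $D(y',x_0)\ne0$, the functional $M_o(x_0)$ agrees on $\ker\beta$ with a
multiple of $M_Z(y',x_0)$. So the terms (b) can be absorbed in $\lambda$ and
$\zeta$.

We are left with $\lambda_o(a)=\sum_z\gamma_{o,z}h(\s z)a(z)$, summed over the
points $z\notin o$ of period two. Given $y\in o$ and $z\in o'\neq o$, choose $G'$
to vanish on $Z$ and at all pairs of points of period two except $(y,z)$ and
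$(z,y)$. Then \eqref{eq:test} gives $\gamma_{o,z}=-\gamma_{o',y}$. So
$\gamma_{o,z}$ depends only on $(o,o')$ and is skew-symmetric. Since
$\mu_{o'}(\al(a))=2\sum_{z\in o'}h(\s z)a(z)$, the sum $\sum\lambda_o\circ M_o$
is a combination of the functionals \eqref{eq:sp1}. Subtracting it, we may
assume that all $\lambda_o$ are zero.

By \eqref{eq:test}, $\zeta$ now annihilates the symmetric multiples of
\[
h(\s y)\,d|_Z=h(\s y)(x-y)^2(x-\s x)(y-\s y).
\]
The flip acts freely on $Z$. The function above has simple zeros at the pairs
$(x_0,y_0)$ occurring in \eqref{eq:sp2}. Its other zeros are double, and lie at
$(z,y_0)$ and $(y_0,z)$, where $z$ is fixed and $y_0$ is a sibling of $z$. On
$\ker\beta$, both factors of $M_Z$ in \eqref{eq:jumps} vanish at $(z,y_0)$, by
\eqref{eq:kerbeta} applied to $y_0$. So the contribution of the double zeros can
be absorbed in $\lambda$. Finally, $M_Z(x_0,y_0)$ agrees on $\ker\beta$ with
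$-h(x_0)h(y_0)$ times \eqref{eq:sp2}. Thus the two families span $E^*$.
\end{proof}

Lemmas~\ref{lem:exact} and~\ref{lem:E}, together with \eqref{eq:V} and
\eqref{eq:perfect}, give the following result.

\begin{thm}\label{thm:nonlinear}
Let $\A=\C[t,t^{-1}]$ and $\s(t)=qt^s$ with $|s|\ge2$. Let $\De=(1-\s)/h$ be any
generator of $\mfD_\s(\A)$, and let $\al=\s+\de$. Then $H_2$ has subspaces
$E\subseteq H'$ such that
\[
H_2/H'\cong\Lambda^2(\A/\al\A),\qquad H'/E\cong V,
\]
with $V$ given by \eqref{eq:V}, and
\[
\dim E=\binom{n_2}{2}+|s-1|\binom{|s|-1}{2},\qquad
n_2=\frac{s^2-1-|s-1|}{2}.
\]
\end{thm}

\begin{cor}\label{cor:unique}
Let $\s(t)=qt^s$ be a non-identity endomorphism of $\A=\C[t,t^{-1}]$. The hom-Lie
algebra $(\mfD_\s(\A),\s+\de)$ has $\dim H^2=1$ if $s=1$ and $q$ is either not a
root of unity or a primitive cube root of unity. In all other cases $H^2$ is
infinite-dimensional.
\end{cor}

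\begin{proof}
For $|s|\le1$ this is contained in Theorem~\ref{thm:linear}. Let $|s|\ge2$, and
let $\|a\|$ be the largest absolute value of an exponent occurring in $a$. If
$\|a\|$ is large, then $\|\al(a)\|=|s|\,\|a\|$. So for large $n$, the image of
$\al$ meets the space $\{a:\|a\|\le|s|n\}$, of dimension $2|s|n+1$, in dimension
at most $2n+1$. Hence $\A/\al\A$ is infinite-dimensional, and
Theorem~\ref{thm:nonlinear} applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} Aizawa, N., Sato, H.-T., \emph{$q$-deformation of the Virasoro
algebra with central extension}, Phys. Lett. B 256 (1991), 185--190.
\bibitem{ELMS} Elchinger, O., Lundeng\aa rd, K., Makhlouf, A., Silvestrov,
S. D., \emph{Brackets with $(\tau,\sigma)$-derivations and $(p,q)$-deformations
of Witt and Virasoro algebras}, arXiv:1403.6291.
\bibitem{GF} Gelfand, I. M., Fuchs, D. B., \emph{The cohomologies of the Lie
algebra of the vector fields in a circle}, Funct. Anal. Appl. 2 (1968),
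342--343.
\bibitem{HLS} Hartwig, J. T., Larsson, D., Silvestrov, S. D.,
\emph{Deformations of Lie algebras using $\sigma$-derivations}, J. Algebra 295
(2006), 314--361; arXiv:math/0408064.
\bibitem{Hu} Hu, N., \emph{$q$-Witt algebras, $q$-Virasoro algebra, $q$-Lie
algebras, $q$-holomorph structure and representations}, arXiv:math/0512526.
\bibitem{LS} Larsson, D., Silvestrov, S. D., \emph{Quasi-hom-Lie algebras,
central extensions and 2-cocycle-like identities}, J. Algebra 288 (2005),
321--344.
\bibitem{MS} Makhlouf, A., Silvestrov, S. D., \emph{Hom-algebra structures},
J. Gen. Lie Theory Appl. 2 (2008), no. 2, 51--64.
\bibitem{MZ} Makhlouf, A., Zusmanovich, P., \emph{Hom-Lie structures on
Kac--Moody algebras}, J. Algebra 515 (2018), 278--297.
\bibitem{Mat} Matsumura, H., \emph{Commutative Ring Theory}, Cambridge
University Press, 1986.
\bibitem{RS} Richard, L., Silvestrov, S. D., \emph{Quasi-Lie structure of
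$\sigma$-derivations of $\C[t^{\pm1}]$}, arXiv:math/0608196.
\bibitem{Sk} Skryabin, S., \emph{Degree one cohomology for the Lie algebras of
derivations}, Lobachevskii J. Math. 14 (2004), 69--107.
\bibitem{SX} Song, G., Xia, C., \emph{Simple deformed Witt algebras},
arXiv:1402.0980.
\end{thebibliography}

\end{document}
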